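# A short proof of the formula for the hyperbolic metric with three conical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraus, Roth and Sugawa expressed the hyperbolic metric on the sphere with three conical singularities in terms of hypergeometric functions. We prove their formula by direct verification. The main point is the positivity of its denominator. Euler's integral shows that this real number is a sum of two nonzero complex numbers lying in a sector of opening less than $\pi$ that contains the positive axis.

## 1. The theorem

Let $0<\alpha_1,\alpha_2<1$, $0<\alpha_3\le1$ and $\alpha_1+\alpha_2+\alpha_3>2$. The *generalized hyperbolic density* $\lambda=\lambda_{\alpha_1,\alpha_2,\alpha_3}$ of Picard and Heins [He] is the smooth positive function on $\mathbb C''=\mathbb C\setminus\{0,1\}$ satisfying $\Delta\log\lambda=\lambda^2$ and
$$
\lambda(z)\asymp
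\begin{cases}
|z|^{-\alpha_1}, & z\to0,\\
|1-z|^{-\alpha_2}, & z\to1,\\
|z|^{\alpha_3-2}, & z\to\infty,\ \text{if }\alpha_3<1,\\
(|z|\log|z|)^{-1}, & z\to\infty,\ \text{if }\alpha_3=1.
\end{cases}\tag{1}
$$
Here $\asymp$ means that the ratio stays between two positive constants. Put
$$
a=\frac{\alpha_1+\alpha_2-\alpha_3}{2},\qquad b=\frac{\alpha_1+\alpha_2+\alpha_3-2}{2},\qquad c=\alpha_1,\qquad d=\alpha_2,
$$
so that $c+d=a+b+1$. With $F$ the Gauss hypergeometric function, let
$$
u(z)=F(a,b;c;z),\qquad v(z)=F(a,b;d;1-z).
$$

**Theorem** (Kraus–Roth–Sugawa [KRS, Theorem 2.1]). *On $\mathbb C''$,*
$$
\lambda(z)=\frac{2K_3}{|z|^{\alpha_1}|1-z|^{\alpha_2}H(z)},\qquad
H=K_1|u|^2+K_2|v|^2+2\operatorname{Re}(u\bar v),
$$
*where*
$$
K_1=-\frac{\Gamma(c-a)\Gamma(c-b)}{\Gamma(c)\Gamma(c-a-b)},\qquad
K_2=-\frac{\Gamma(a+1-c)\Gamma(b+1-c)}{\Gamma(1-c)\Gamma(a+b+1-c)},
$$
$$
K_3=\sqrt{\frac{\sin\pi a\,\sin\pi b}{\sin\pi(c-a)\,\sin\pi(c-b)}}\;\frac{\Gamma(c)\Gamma(d)}{\Gamma(a)\Gamma(b)}.
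$$

The functions $u,v$ are both holomorphic on $\Omega=\mathbb C\setminus\big((-\infty,0]\cup[1,\infty)\big)$. On the two slits, $H$ is defined by continuity, as justified in Step 1 below.

### Previous proofs

Formulas for the limiting cases $\alpha_1=\alpha_2=1$ are due to Agard [Ag] and to Anderson, Sugawa, Vamanamurthy and Vuorinen [ASVV]. I know of three routes to the theorem or to equivalent formulas.

1. **The Schwarzian derivative** [KRS]. Regularity theory at isolated singularities [Ni] gives the poles of the Schwarzian of $\lambda$, and the accessory parameters are then computed. Liouville's representation theorem provides a developing map, which is a quotient of hypergeometric solutions. This map is normalized at $0$ and at $1$, and the two normal forms are matched using the connection matrix. A change of basis gives the stated formula.

2. **Conformal mapping** (Kalvin [Ka1, Appendix A.2], [Ka2, §2.3]; [ASVV] for two cusps). Schwarz's theory shows that a quotient of hypergeometric solutions maps the half-plane conformally onto a circular-arc triangle. One computes the normalization that makes this triangle geodesic, pulls back the hyperbolic metric, and reflects.

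3. **Monodromy** (in Liouville field theory, [ZZ], [HMW]). One seeks a single-valued Hermitian form in hypergeometric solutions and fixes its coefficients by connection formulas. This identifies the candidate. Single-valuedness alone does not show that the form has no zeros, so a proof needs a further argument, such as route 1 or 2.

### What is new

The new ingredient is an elementary proof that $H>0$ (Step 3), which also bounds $H$ from below at infinity. With it, the theorem can be checked directly in its stated form. The proof needs no Schwarzian derivative, regularity theory at the singularities, developing map, conformal mapping theorem or connection matrix. The constants come from Gauss's evaluation of $F$ at $1$.

The other steps use familiar ideas. The Wronskian computation of curvature is the one underlying route 3. The first identity in (3) appears in [Zh, Lemma 3.1], where it is used to estimate derivatives. The last step is the usual subharmonic uniqueness argument, as in [He] and [KRS]. All of these are proved below.

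## 2. Standard facts

We use three textbook facts about $F(A,B;C;z)=F(B,A;C;z)$; see [DLMF, §§15.4(ii), 15.6, 15.10(i)].

**(E) Euler's integral.** If $0<B<C$ and $z\notin[1,\infty)$, then $F(A,B;C;z)$ is the average of $(1-tz)^{-A}$ over $0<t<1$, with respect to the probability measure proportional to $t^{B-1}(1-t)^{C-B-1}\,dt$.

**(G) Gauss's limits.** Let $A,B,C>0$. As $x\uparrow1$,
$$
F(A,B;C;x)\to\frac{\Gamma(C)\Gamma(C-A-B)}{\Gamma(C-A)\Gamma(C-B)}\qquad\text{if }C>A+B,
$$
$$
(1-x)^{A+B-C}F(A,B;C;x)\to\frac{\Gamma(C)\Gamma(A+B-C)}{\Gamma(A)\Gamma(B)}\qquad\text{if }C<A+B.
$$

**(D) The differential equation.** The functions $u$, $v$ and $z^{1-c}F(b+1-c,a+1-c;2-c;z)$ solve
$$
y''+\Big(\frac cz+\frac d{z-1}\Big)y'+\frac{ab}{z(z-1)}\,y=0.
$$
The point $\infty$ is a regular singular point with exponents $a$ and $b$. Since $a-b=1-\alpha_3\in[0,1)$, every solution is $O(|z|^{-b}\log|z|)$ as $z\to\infty$ in the upper half-plane.

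The last step uses two further facts.

**(S)** A subharmonic function on $\mathbb C''$ that is bounded near $0$ and $1$ and is $o(\log|z|)$ at $\infty$ is constant. This is the removable singularity theorem followed by the Liouville theorem for subharmonic functions [Ra, §§3.6, 2.3].

**(A) Ahlfors' lemma** [Ah]. If $\mu>0$ is smooth and $\Delta\log\mu=\mu^2$ in the disk of radius $R$ about $z$, then $\mu(z)\le2/R$. This is needed only when $\alpha_3=1$.

## 3. Proof of the theorem

Set
$$
p=c-a=b+1-d,\qquad q=d-a=b+1-c.
$$
Since $a\ge b>0$ and $c,d<1$, we have
$$
a,b,p,q\in(0,1),\qquad p+q=\alpha_3\le1.
$$
Replacing $z$ by $1-z$ and exchanging $c$ with $d$ exchanges $u$ with $v$, $p$ with $q$, and $K_1$ with $K_2$. We refer to this as *symmetry*. All powers are principal.

### Step 1. $H$ extends to the plane

By (G), $u(1^-)=-1/K_1$ and $v(0^+)=-1/K_2$. The series defining $u$ and $v$ have positive coefficients and constant term $1$. Hence $-1<K_1,K_2<0$, and
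$$
\delta:=1-K_1K_2>0.
$$

Let $f=u+K_2v$ and $g=v+K_1u$. On $(0,1)$ we have $u>1>v/v(0^+)$. So $f=u-v/v(0^+)$ is a solution of the equation in (D) that is positive on $(0,1)$ and tends to $0$ at $0$. Expand it in the basis $u$, $z^{1-c}F(q,1-p;2-c;z)$. The coefficient of $u$ must vanish, so
$$
f=k\,z^{1-c}F(q,1-p;2-c;z)\qquad\text{for some }k>0.\tag{2}
$$
We do not need the value of $k$. Expanding the products gives
$$
H=\bar vf+\bar ug=\frac{\delta|u|^2-|f|^2}{|K_2|}=\frac{\delta|v|^2-|g|^2}{|K_1|}\qquad\text{on }\Omega.\tag{3}
$$

By (2), the first fraction extends continuously to $\mathbb C\setminus[1,\infty)$, is smooth there except at $0$, and is positive at $0$. By symmetry, the second fraction has the same properties on $\mathbb C\setminus(-\infty,0]$, with $1$ in place of $0$. Thus $H$ is continuous on $\mathbb C$, smooth on $\mathbb C''$, and positive at $0$ and $1$. Also $H(\bar z)=H(z)$, because $u$ and $v$ are real on $(0,1)$.

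### Step 2. A determinant identity

By (D) and Abel's formula for the Wronskian,
$$
u'v-uv'=w\,z^{-c}(1-z)^{-d}
$$
for some constant $w$. The function $v$ is holomorphic at $1$ with $v(1)=1$, and $u'=\frac{ab}{c}F(a+1,b+1;c+1;z)$. So (G) gives
$$
w=\lim_{x\uparrow1}(1-x)^du'(x)=\frac{\Gamma(c)\Gamma(d)}{\Gamma(a)\Gamma(b)}.
$$
The reflection formula $\Gamma(x)\Gamma(1-x)=\pi/\sin\pi x$ gives
$$
\delta=1-\frac{\sin\pi c\,\sin\pi(c-a-b)}{\sin\pi(c-a)\,\sin\pi(c-b)}
=\frac{\sin\pi a\,\sin\pi b}{\sin\pi(c-a)\,\sin\pi(c-b)}.
$$
Hence $K_3^2=\delta w^2$. Taking determinants in
$$
\begin{pmatrix}H&H_{\bar z}\\ H_z&H_{z\bar z}\end{pmatrix}
=\begin{pmatrix}u&v\\ u'&v'\end{pmatrix}
\begin{pmatrix}K_1&1\\ 1&K_2\end{pmatrix}
\begin{pmatrix}\bar u&\overline{u'}\\ \bar v&\overline{v'}\end{pmatrix},
$$
we obtain
$$
|H_z|^2-HH_{z\bar z}=\frac{K_3^2}{|z|^{2c}|1-z|^{2d}}.\tag{4}
$$
This holds on $\Omega$, and by continuity on $\mathbb C''$.

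### Step 3. $H$ is positive

Suppose that some complex numbers lie in a closed sector with vertex $0$ and opening $\omega<\pi$. Then any sum or average of them lies in the same sector. Projecting onto the bisector shows that its modulus is at least $\cos(\omega/2)$ times the sum or average of their moduli.

Let $\operatorname{Im}z>0$, and put $\theta=\arg z$ and $\eta=-\arg(1-z)$. These are two angles of the triangle with vertices $0,1,z$, so
$$
\theta>0,\qquad\eta>0,\qquad\theta+\eta<\pi.
$$
For $0<t<1$, the point $1-tz$ lies on the segment from $1$ to $1-z$. It therefore has argument in $[-\eta,0]$ and modulus at most $1+|z|$. By (E), whenever $0<A<1$ and $0<B<C$,
$$
0\le\arg F(A,B;C;z)\le A\eta,\qquad
|F(A,B;C;z)|\ge\frac{\cos(\pi A/2)}{(1+|z|)^{A}}.\tag{5}
$$
The same applies at the point $1-\bar z$, with $\theta$ in place of $\eta$.

By (2),
$$
\bar vf=k\,z^{1-c}\cdot F(b,a;d;1-\bar z)\cdot F(q,1-p;2-c;z).\tag{6}
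$$
Estimate (5) applies to both hypergeometric factors, because $0<a<d$ and $0<1-p<2-c$. Hence $\bar vf\neq0$ and
$$
0\le\arg(\bar vf)\le(1-c)\theta+b\theta+q\eta=q(\theta+\eta).
$$
By symmetry and complex conjugation, $\bar ug\ne0$ and
$$
-p(\theta+\eta)\le\arg(\bar ug)\le0.
$$
Both terms of $H=\bar vf+\bar ug$ thus lie in a sector that contains the positive axis and has opening
$$
(p+q)(\theta+\eta)<\pi\alpha_3\le\pi.
$$
Their sum is a nonzero real number in this sector. Therefore $H(z)>0$, and moreover
$$
H\ge\cos(\pi\alpha_3/2)\,|\bar vf|\qquad\text{for }\operatorname{Im}z>0.\tag{7}
$$

By conjugation and continuity, $H\ge0$ on $\mathbb C$. A zero of $H$ in $\mathbb C''$ would be a minimum, so $H=H_z=0$ there, contradicting (4). Hence $H>0$ on all of $\mathbb C$.

### Step 4. Identification with $\lambda$

We can now define a smooth positive function on $\mathbb C''$ by
$$
\mu=\frac{2K_3}{|z|^c|1-z|^dH}.
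$$
By (4),
$$
\Delta\log\mu=-4(\log H)_{z\bar z}=\frac{4\,(|H_z|^2-HH_{z\bar z})}{H^2}=\mu^2.
$$

Let $s=|\log(\lambda/\mu)|$. Where $s>0$, it is smooth and $\Delta s=|\lambda^2-\mu^2|>0$. Where $s=0$, the sub-mean inequality is trivial. So $s$ is subharmonic on $\mathbb C''$. It is bounded near $0$ and $1$, by (1) and Step 1.

It remains to bound $s$ as $z\to\infty$. Bounds for $H$ in the upper half-plane extend to the whole plane by conjugation and continuity.

* By (D), $H=O(|z|^{-2b}\log^2|z|)$. Since $c+d+\alpha_3-2=2b$, (1) gives $\lambda/\mu=O(|z|^{2b}H)=O(\log^2|z|)$.
* If $\alpha_3<1$, then (5)–(7) bound $H$ below by a positive multiple of $|z|^{1-c-b-q}=|z|^{-2b}$. Hence $\mu/\lambda=O(1)$.
* If $\alpha_3=1$, then (A) gives $\mu(z)\le2/(|z|-1)$ for $|z|>1$. Hence $\mu/\lambda=O(\log|z|)$.

In all cases $s=O(\log\log|z|)$, so $s$ is constant by (S). Since $\Delta s>0$ wherever $s>0$, the constant is $0$. Thus $\lambda=\mu$. $\blacksquare$

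**Remark.** The density $\lambda$ enters only in Step 4, and only through its defining properties. If $\alpha_3<1$, the exponents at infinity in (D) are distinct and the logarithm can be omitted. Then $H\asymp|z|^{-2b}$ at infinity, so $\mu$ itself satisfies (1). For three conical points, the argument therefore also proves that the metric exists.
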